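\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\BR}{\mathbf R}
\newcommand{\BC}{\mathbf C}
\newcommand{\BI}{\mathbf I}
\newcommand{\Bd}{\mathbf d}
\newcommand{\Bh}{\mathbf h}
\newcommand{\Di}{\Diamond}
\newcommand{\Hd}{\blacklozenge}
\newcommand{\oB}{\overline{\square}}
\newcommand{\oD}{\overline{\Diamond}}
\newcommand{\DA}{[\ne]}
\newcommand{\DE}{\langle\ne\rangle}
\newcommand{\EX}{\langle\exists\rangle}
\newcommand{\Dim}{\mathbf{Dim}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\emp}{\varnothing}
\newcommand{\sbq}{\subseteq}

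\title{Derivational modal logics with dimension modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the modal language of derivative and difference by the modalities `locally of dimension at least $k$'. Variables range over arbitrary subsets of a space. For every $n\ge2$ we give a finite axiomatization of the logic of $\BR^n$, whose new axioms are classical theorems of dimension theory. This logic is complete for every metrizable space in which all nonempty open sets have dimension $n$. We also axiomatize the logic of all metrizable spaces, and the logic of $\BR^n$ with additional modalities for Hausdorff measures. The logics of different Euclidean spaces are different, and all of them are PSPACE-complete. In particular, this answers the question of Kudinov and Shehtman on the complexity of the derivational logics of $\BR^n$.
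\end{abstract}

\section{Introduction}

McKinsey and Tarski \cite{MT} proved that Kuratowski's closure axioms imply every identity between subsets of a Euclidean space that can be written with closure and Boolean operations. In modal terms, $\mathbf{S4}$ is the logic of $\BR^n$, and indeed of every dense-in-itself separable metric space. So this logic does not depend on $n$.

Richer languages have changed the situation surprisingly little. The derivative separates the line from the plane, but the derivational logics of $\BR^n$ coincide for $n\ge2$ \cite{Sh90}. Kudinov and Shehtman \cite{KS} added the difference modality and obtained the strongest of the usual topological languages (cf.\ \cite{FD}). They axiomatized the resulting `dd-logic' of $\BR^n$, and it is again the same for all $n\ge2$. By the results of Goldblatt and Hodkinson \cite{GH}, the same happens with the tangled and the universal modalities. None of these languages distinguishes the plane from three-dimensional space.

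Dimension becomes visible if valuations are restricted to chequered sets \cite{BBG} or to polyhedra \cite{BMMP}; then it appears as the depth of a frame. For arbitrary subsets of $\BR^n$ this depth is infinite, cf.\ \cite{BBLM}. One can also pass to much stronger languages, but quantifiers over sets \cite{Grz}, or just a connectedness predicate \cite{KNPZ}, make the theory of the plane undecidable.

In this paper we keep arbitrary valuations and treat dimension as a higher derivative. A point $x$ belongs to $\Bd_kY$ if $Y$ has dimension at least $k$ in every punctured neighbourhood of $x$. Thus $\Bd_0$ is the usual derivative. We ask the question of McKinsey and Tarski for these operations: do the familiar laws imply all the others? The answer is positive.
\begin{itemize}
\item For metrizable spaces in general, it suffices to take the subspace, sum and addition theorems, together with the axioms saying that the operations are local (Theorem \ref{T:all}).
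\item For $\BR^n$, $n\ge2$, it suffices to add connectedness and three classical facts: $\dim\BR^n=n$; an $n$-dimensional subset has interior points; a set of dimension at most $n-2$ cannot separate a region. The resulting finite system $\Dim_n$ is complete for \emph{every} metrizable space whose nonempty open sets have dimension $n$. This is our central result (Theorem \ref{T:main}).
\item If Hausdorff measures are added, the only law needed to connect them with dimension is Szpilrajn's theorem (Theorem \ref{T:H}).
\item All these logics are PSPACE-complete (Theorem \ref{T:PS}). So the universal theory of closure, derivative and dimension of subsets of $\BR^n$ is decidable. The complexity was left open in \cite[Section 12, question 10]{KS} even for the language with the derivative alone.
\end{itemize}

Dimension in abstract closure algebras was studied by Sikorski \cite{Sik}. The closest axiomatization result known to us is due to Darni\`ere \cite{Dar}. It concerns lattices of closed algebraic or semialgebraic sets with operations selecting the components of a given dimension. There the dimension of a union is the maximum of the dimensions. For arbitrary sets this fails, since $\BR^n$ is a union of $n+1$ zero-dimensional sets. So our modalities are not normal, and morphisms onto Kripke frames are no longer sufficient. In a countermodel we have to control the dimensions of many overlapping dense sets at once, from above and from below.

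The paper is organized as follows. Sections 2 and 3 contain the definitions and the soundness proof. In section 4 we introduce finite certificates of satisfiability, which replace finite frames, and in section 5 we extract a certificate from every consistent formula. Section 6 provides two topological tools, the Colouring lemma and the Dissection lemma. In section 7 they are used to realize certificates in spaces. Sections 8 and 9 adapt the proof to all metrizable spaces and to Hausdorff measures. Section 10 deals with complexity, and the last section lists some open questions.

\section{Basic notions}

All spaces are metrizable. The closure, the interior and the boundary of a set $Y$ are denoted by $\BC Y$, $\BI Y$, $\partial Y$. A \emph{punctured neighbourhood} of $x$ is a set $U-\{x\}$, where $U$ is open and $x\in U$. A family of sets is \emph{dense at} $x$ if every punctured neighbourhood of $x$ contains a member of the family. It is \emph{discrete in} an open set $O$ if every point of $O$ has a neighbourhood meeting at most one member. Recall that a metrizable space is paracompact, is collectionwise normal, and has a base that is a countable union of discrete families.

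The covering dimension is denoted by $\dim$, with $\dim\emp=-1$. We use the following facts about metrizable spaces \cite[Section 4.1]{Eng}.
\begin{description}
\item[(D1)] $\dim$ equals the large inductive dimension. If $Y\sbq Z$, then $\dim Y\le\dim Z$.
\item[(D2)] (Sum theorems.) A space has dimension $\le k$ if it is covered by countably many $F_\sigma$-sets of dimension $\le k$, or by a locally finite family of closed sets of dimension $\le k$.
\item[(D3)] (Addition.) $\dim(Y\cup Z)\le\dim Y+\dim Z+1$.
\item[(D4)] (Decomposition.) A space of dimension $\le k$ is a union of $k+1$ sets of dimension $\le0$.
\item[(D5)] (Enlargement.) A subset of dimension $\le k$ is contained in a $G_\delta$-set of dimension $\le k$.
\end{description}
We also refer to two consequences of the sum theorems as (D2). If $F$ is closed in $Y$, then $\dim Y=\max(\dim F,\dim(Y-F))$. If every point of $Y$ has a neighbourhood in $Y$ of dimension $\le k$, then $\dim Y\le k$.

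For Euclidean spaces we need two more facts \cite[Section 1.8]{Eng}.
\begin{description}
\item[(E1)] (Brouwer, Menger, Urysohn.) $\dim\BR^n=n$, and a subset of $\BR^n$ has dimension $n$ iff its interior is nonempty.
\item[(E2)] (Mazurkiewicz.) If $U\sbq\BR^n$ is open and connected and $\dim Y\le n-2$, then $U-Y$ is connected.
\end{description}

\begin{defi}
A nonempty space has \emph{pure dimension} $n$ if all its nonempty open subsets have dimension $n$.
\end{defi}

In a space of pure dimension $n\ge1$ there are no isolated points, and closed sets of dimension $<n$ are nowhere dense. The inductive definition of dimension gives two further properties. Every nonempty open set contains closed sets of each of the dimensions $0,\dots,n$. Every neighbourhood of a point contains the closure of an open neighbourhood $V$ with $\dim\partial V\le n-1$. Replacing $V$ by $\BI\BC V$, we may assume that $V$ is regular open.

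\section{Adding the dimension modalities}

\begin{defi}
For a space $X$, a set $Y\sbq X$ and $k\ge0$ put
\[
\Bd_kY:=\{x\in X\mid \dim(Y\cap U)\ge k\text{ for every punctured neighbourhood $U$ of }x\}.
\]
\end{defi}

Formulas of the language $\cL$ are built from propositional variables by $\neg$, $\wedge$ and the unary modalities $\DE,\Di_0,\Di_1,\dots$ The language $\cL_n$ has only $\DE,\Di_0,\dots,\Di_n$. We write $\Di$ for $\Di_0$, and $\square$, $\DA$ for the duals of $\Di$, $\DE$. Put
\[
\oD A:=A\vee\Di A,\quad \oB A:=A\wedge\square A,\quad
\partial A:=\oD A\wedge\oD\neg A,\quad \EX A:=A\vee\DE A.
\]
A valuation in $X$ assigns arbitrary subsets of $X$ to variables. The modality $\Di_k$ is interpreted by $\Bd_k$, and $\DE A$ is true at $x$ iff $A$ is true at some $y\ne x$. A formula is \emph{valid} in $X$ if it is true at all points under all valuations. The valid formulas form the \emph{logic of} $X$. If $\dim X=n$, then $\Di_kA$ is always false for $k>n$, so in this case we use $\cL_n$.

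Recall from \cite{KS} that $\mathbf{KT_1}$ is the normal $(\square,\DA)$-modal logic with the axioms
\begin{gather*}
\square p\to\square\square p,\qquad p\wedge\DA p\to\DA\DA p,\qquad \DE\DA p\to p,\\
\DA p\to\square p,\qquad \DA p\to\DA\square p.
\end{gather*}
It is valid in all $T_1$-spaces. The logics below contain $\mathbf{KT_1}$ and are closed under Modus Ponens, Substitution, and Necessitation for $\square$ and $\DA$.

\begin{defi}
$\Dim$ is the least such logic in $\cL$ containing the formulas
\[
\begin{array}{ll}
Mon: & \square(p\to q)\to(\Di_kp\to\Di_kq),\\
Der: & \Di_kp\to\Di p,\\
Cl: & \Di\Di_kp\to\Di_kp,\\
Add: & \Di_{k+l}(p\vee q)\to\Di_kp\vee\Di_lq,\\
Sum: & \Di_kp\to\Di_k(p\wedge\Di_kp)\qquad(k\ge1).
\end{array}
\]
For $n\ge2$, $\Dim_n$ is the least such logic in $\cL_n$ containing those of these formulas that belong to $\cL_n$, and also
\[
\begin{array}{ll}
Br: & \Di_n\top,\\
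Int: & \Di_np\to\Di\oB p,\\
Maz: & \Di\oB p\wedge\Di\oB\neg p\to\Di_{n-1}\partial p,\\
AC: & \EX p\wedge\EX\neg p\to\EX\partial p.
\end{array}
\]
\end{defi}

So $\Dim_n$ has finitely many axioms. $AC$ is a form of the connectedness axiom from \cite{Sh99}, and $Maz$ strengthens the Kuratowski axiom used in \cite{Sh90,KS}.

\begin{propo}\label{P:sound}
$\Dim$ is valid in every metrizable space. $\Dim_n$ is valid in every connected $n$-manifold without boundary.
\end{propo}
\begin{proof}
$Mon$ and $Add$ follow from (D1) and (D3), and $Der$ is clear. If $U$ is a punctured neighbourhood of $x$ and $\dim(Y\cap U)<k$, then the open set $U$ misses $\Bd_kY$. This gives $Cl$.

For $Sum$, let $k\ge1$. Every point of $Y-\Bd_kY$ has a punctured neighbourhood meeting $Y$ in dimension $<k$. By (D2) the point itself can be added, and then $\dim(Y-\Bd_kY)<k$. The set $\Bd_kY$ is closed, so by (D2) again, $\dim(Y\cap\Bd_kY\cap U)<k$ implies $\dim(Y\cap U)<k$.

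In a manifold $Br$ and $Int$ follow from (E1), and $AC$ follows from connectedness. Suppose $x\notin\Bd_{n-1}\partial Y$. Take a small punctured ball $U$ around $x$ with $\dim(U\cap\partial Y)\le n-2$. It is connected, since $n\ge2$. By (E2), $U-\partial Y$ is connected, so $U$ misses $\BI Y$ or $\BI(X-Y)$. This gives $Maz$.
\end{proof}

\begin{rem}
The modality $\Di_1$ already separates all Euclidean spaces. By (D3), (D4) and (E1), the formula
\[
\square(p_1\vee\dots\vee p_m)\to\Di_1p_1\vee\dots\vee\Di_1p_m
\]
is valid in $\BR^n$ iff $m\le n$.
\end{rem}

\begin{lem}\label{L:syn}
The following formulas are provable in $\Dim$, and also in $\Dim_n$ when they belong to $\cL_n$:
\begin{enumerate}
\item $\Di_{k+1}p\to\Di_kp$;
\item $\Di_kp\wedge\bigwedge_i\neg\Di_{k_i}q_i\to\Di_{k-j}(p\wedge\bigwedge_i\neg q_i)$, where $j=\sum_ik_i\le k$.
\end{enumerate}
\end{lem}
\begin{proof}
By $Mon$, every $\Di_k$ preserves provable implications. For (1) take $l=1$, $q=\bot$ in $Add$ and use $Der$. For (2) apply $Add$ to $(p\wedge\neg q_1)\vee q_1$ and iterate.
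\end{proof}

\section{Profiles and certificates}\label{S:cert}

In this section we describe the finite data from which a model will be built. Fix $n\ge2$ and a formula $A\in\cL_n$. Let $\Phi$ consist of the subformulas of $A$ and their negations.

A \emph{census} is a map $c:\Phi\to\{0,1,2\}$. It is meant to count, up to 2, the points where each formula is true. The notions below depend on a fixed census.

A \emph{profile} is a map $u:\Phi\to\{0,\dots,n+1\}$. The intended meaning is that $B$ has dimension $u(B)-1$ in all small punctured neighbourhoods of a point. Profiles are ordered pointwise, and $u_{\max}$ is the greatest one.

\begin{defi}
A \emph{type} $t$ is a subset of $\Phi$ together with a profile $u_t$, such that the following holds whenever the formula on the left is in $\Phi$:
\begin{itemize}
\item $\neg B\in t$ iff $B\notin t$; \ $B\wedge B'\in t$ iff $B,B'\in t$;
\item $\Di_kB\in t$ iff $k<u_t(B)$;
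\item $\DE B\in t$ iff either $c(B)=2$, or $c(B)=1$ and $B\notin t$.
\end{itemize}
We write $t\prec u$ if $u_t\le u$ and all $B\in t$ satisfy $c(B)=2$ and $u(B)\ge1$. Put
\[
T(u):=\{t\prec u\mid u_t=u\},\qquad T(u,B):=\{t\in T(u)\mid B\in t\}.
\]
\end{defi}

The types $t\prec u$ are those that may accumulate at a point with profile $u$. Note that $t\prec w\le u$ implies $t\prec u$. The set $T(u)$ plays the role of a cluster.

\begin{defi}
A set $S\sbq T(u)$ is \emph{$k$-large} if for every $\Gamma\sbq\Phi$ with $\sum_{B\in\Gamma}u(B)\le k$ some $t\in S$ is disjoint from $\Gamma$.

A \emph{demand} of $u$ is a formula $B\in\Phi$ with $u(B)\ge1$. It is \emph{internal} if $u(B)\le n$ and $T(u,B)$ is $(u(B)-1)$-large.

A profile $\sigma$ is a \emph{sea} if $T(\sigma)$ is $n$-large, all demands with $\sigma(B)\le n$ are internal, and $T(\sigma,B)=T(\sigma)$ whenever $\sigma(B)=n+1$.
\end{defi}

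Largeness says that the addition theorem does not prevent us from labelling a $k$-dimensional set by types from $S$. A sea will be the profile of all points of an open set. Different seas will be separated by $(n-1)$-dimensional closed sets, whose profiles are the walls defined next.

\begin{defi}\label{D:good}
The following four notions are defined, in this order, by induction on the profile $u$.
\begin{enumerate}
\item A demand $B$ of $u$ is \emph{supplied at} a sea $\sigma\le u$ if $\sigma(B)=u(B)$, or if there is a type $t\prec u$ such that $u_t\ne u$, the pair $(u_t,\sigma)$ is good, and
\[
u_t(B)=u(B)\quad\text{or}\quad(B\in t\text{ and }u(B)=1).
\]
\item $u$ is a \emph{wall} if $T(u)$ is $(n-1)$-large and every demand of $u$ is internal or supplied at some sea.
\item Being \emph{$u$-linked} is the least equivalence relation on the seas $\le u$ that relates $\sigma$ and $\tau$ whenever $\sigma,\tau\le w\le u$ for some wall $w$.
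\item A pair $(u,\sigma)$ is \emph{good} if $\sigma\le u$ is a sea and every demand of $u$ is internal or supplied at a sea $u$-linked to $\sigma$.
\end{enumerate}
\end{defi}

\begin{defi}
A \emph{certificate} for $A$ consists of a census $c$ with $c(A)\ge1$, types $t_1,\dots,t_m$ and seas $\sigma_1,\dots,\sigma_m$, where $m\le2|\Phi|$, such that all pairs $(u_{t_i},\sigma_i)$ are good, all $\sigma_i$ are $u_{\max}$-linked, and
\[
c(B)=\min(2,|\{i\mid B\in t_i\}|)\quad\text{for all }B\in\Phi.
\]
\end{defi}

\section{Certificates for consistent formulas}\label{S:can}

Suppose $A$ is $\Dim_n$-consistent. Consider the maximal $\Dim_n$-consistent sets with the canonical relations $R$ and $R_D$ of the normal modalities $\square$ and $\DA$ \cite{CZ}. The axioms of $\mathbf{KT_1}$ are Sahlqvist formulas. They imply that $R$ is transitive, $R\sbq R_D$, the reflexive closure of $R_D$ is an equivalence, and $xR_DyRz$ implies $xR_Dz$. Let $W$ be the equivalence class of a point containing $A$. It is closed under both relations, and any two distinct points of $W$ are $R_D$-related. Put $\overline R(x):=R(x)\cup\{x\}$.

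Let $W^+$ be the multiset obtained from $W$ by counting every $R_D$-reflexive point twice. Let $c(B)$ be the number of members of $W^+$ containing $B$, or 2 if there are more than two. For $x\in W$ put
\[
u_x(B):=|\{k\le n\mid\Di_kB\in x\}|.
\]
By Lemma \ref{L:syn}(1), for $k\le n$ we have $\Di_kB\in x$ iff $k<u_x(B)$. Also $\DE B\in x$ iff $B$ belongs to another point of $W$, or $B\in x$ and $x$ is $R_D$-reflexive. Hence $x\cap\Phi$ with the profile $u_x$ is a type. We denote it by $t_x$.

\begin{lem}\label{L:prec}
If $xRy$, then $t_y\prec u_x$.
\end{lem}
\begin{proof}
$Cl$ gives $u_y\le u_x$. From $yR_DxRy$ we get $yR_Dy$. So every $B\in t_y$ has $c(B)=2$, and $\Di B\in x$.
\end{proof}

\begin{lem}\label{L:large}
Let $\Di_kE\in x$, where $E$ is any formula. Suppose $u_y=u_x$ for all $y\in R(x)$ containing $E$. Then $\{t_y\mid y\in R(x),\ E\in y\}$ is a $k$-large subset of $T(u_x)$.
\end{lem}
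\begin{proof}
It is a subset of $T(u_x)$ by Lemma \ref{L:prec}. Let $\sum_{B\in\Gamma}u_x(B)\le k$. Then $\Di_{u_x(B)}B\notin x$ for $B\in\Gamma$. By Lemma \ref{L:syn}(2) and $Der$, $\Di(E\wedge\bigwedge_{B\in\Gamma}\neg B)\in x$. A successor witnessing this formula has the required type.
\end{proof}

Call $x$ \emph{calm} if $u_y=u_x$ for all $y\in R(x)$. Let $S(x)$ be the set of profiles of the calm points in $R(x)$. By $Br$ and $Der$, $R(x)\ne\emp$, and a point of $R(x)$ with a minimal profile is calm. Thus $S(x)\ne\emp$. Clearly $xRy$ implies $S(y)\sbq S(x)$, and $S(x)=\{u_x\}$ for calm $x$.

\begin{lem}\label{L:calm}
(1) If $u_x(B)=n+1$, then there is $\sigma\in S(x)$ such that $\sigma(B)=n+1$ and $T(\sigma,B)=T(\sigma)$.

(2) The profile of a calm point is a sea.
\end{lem}
\begin{proof}
(1) By $Int$, some $y\in R(x)$ contains $\square B$. Take a calm $z\in R(y)$ and put $\sigma:=u_z$. Then $\square B\in z$, so $\Di_nB\in z$ by $Br$ and $Mon$. Let $B'\in\Phi$ be such that $B'=\neg B$ or $B=\neg B'$. We have $\sigma(B')=0$, so no type in $T(\sigma)$ contains $B'$.

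(2) Apply Lemma \ref{L:large} to $E=\top$, $k=n$, and to $E=B$, $k=u_x(B)-1$ for each demand $B$. The remaining condition is given by (1).
\end{proof}

The next lemma replaces the definability of maximal clusters used in \cite[Sections 8--10]{KS}.

\begin{lem}\label{L:sep}
For every set $\Lambda$ of seas there is a formula $P$ such that for all $x\in W$:
\begin{enumerate}
\item $P\in x$ iff $S(x)$ meets $\Lambda$;
\item if $\partial P\in x$, then $S(x)$ meets both $\Lambda$ and its complement;
\item if $S(x)$ meets both $\Lambda$ and its complement, then $\Di_{n-1}\partial P\in x$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\chi_\sigma$ be the conjunction of formulas $\Di_kB$ and $\neg\Di_kB$ that belongs to $y$ iff $u_y=\sigma$. Then $\oB\chi_\sigma\in y$ iff $y$ is calm and $u_y=\sigma$. So $P:=\bigvee_{\sigma\in\Lambda}\Di\oB\chi_\sigma$ satisfies (1).

If $\partial P\in x$, there are $y,z\in\overline R(x)$ with $P\in y$, $P\notin z$. Since $S(y)$ and $S(z)$ are nonempty subsets of $S(x)$, we obtain (2).

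A calm point contains $\oB P$ if its profile is in $\Lambda$, and $\oB\neg P$ otherwise. So (3) follows from $Maz$.
\end{proof}

\begin{propo}\label{P:good}
For every $x\in W$:
\begin{enumerate}
\item every demand of $u_x$ is internal or supplied at a member of $S(x)$;
\item all members of $S(x)$ are $u_x$-linked;
\item $(u_x,\sigma)$ is good for every $\sigma\in S(x)$.
\end{enumerate}
\end{propo}
\begin{proof}
By induction on $u=u_x$. We first prove (1) for all points with profile $u$, and then (2). Together they give (3).

(1) Let $B$ be a demand and $k:=u(B)-1$. If $k=n$, apply Lemma \ref{L:calm}(1). Otherwise put $E:=B$ if $k=0$, and $E:=B\wedge\Di_kB$ if $k\ge1$. Then $\Di_kE\in x$, by $Sum$ in the second case. If all $y\in R(x)$ containing $E$ have profile $u$, then $B$ is internal by Lemma \ref{L:large}. If some such $y$ has $u_y\ne u$, take $\sigma\in S(y)\sbq S(x)$. The pair $(u_y,\sigma)$ is good by the induction hypothesis, and the type $t_y$ shows that $B$ is supplied at $\sigma$.

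(2) Suppose not. Then $S(x)$ meets some class $\Lambda$ of $u$-linked seas and also its complement. For the formula $P$ from Lemma \ref{L:sep} we have $\Di_{n-1}\partial P\in x$. Among the points of $\overline R(x)$ containing $\Di_{n-1}\partial P$ choose a point $y$ with a minimal profile $w$. Put $E:=\partial P\wedge\Di_{n-1}\partial P$. Since $n-1\ge1$, $Sum$ gives $\Di_{n-1}E\in y$. By the choice of $y$ and Lemma \ref{L:large}, $T(w)$ is $(n-1)$-large. So $w$ is a wall, by (1) for $y$.

By $Der$, some $z\in R(y)$ contains $\partial P$. Then $S(z)$ contains a sea from $\Lambda$ and a sea outside $\Lambda$. Both are $\le w\le u$, so they are $u$-linked. This is a contradiction.
\end{proof}

\begin{propo}\label{P:cert}
Every $\Dim_n$-consistent formula has a certificate.
\end{propo}
\begin{proof}
Let $\Lambda$ be a class of $u_{\max}$-linked seas meeting some $S(x)$, and let $P$ be the corresponding formula. By Proposition \ref{P:good}(2), every $S(y)$ is contained in $\Lambda$ or disjoint from it. So no point of $W$ contains $\partial P$. Since $P\in x$, $AC$ implies that all points of $W$ contain $P$. Thus $S(y)\sbq\Lambda$ for all $y$.

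For every $B\in\Phi$ mark $c(B)$ members of $W^+$ containing $B$. Let $x_1,\dots,x_m$ be all the marked members. Their types, with arbitrary $\sigma_i\in S(x_i)$, form a certificate.
\end{proof}

\section{Colouring and dissection}\label{S:top}

In this section and the next one, $X$ is a metric space of pure dimension $n\ge2$. We begin with a general position argument of a classical kind, cf.\ \cite{Ost}.

\begin{lem}\label{L:gp}
Let $Z_1,\dots,Z_m$ be $F_\sigma$-sets in $X$ with $\dim Z_i\le k_i$, $k_i\ge0$. For every $r$ there are sets $G_1,\dots,G_r$ of dimension $\le0$ such that every point of $Z_i$ lies outside at most $k_i$ of them.
\end{lem}
\begin{proof}
By induction on $r$, for all finite families at once. The case $r=0$ is trivial.

By (D4), $Z_i$ is a union of $k_i+1$ sets of dimension $\le0$. Enlarge all but one of them to $G_\delta$-sets of dimension $\le0$, and let $Z_i'$ be the part of $Z_i$ outside the enlarged sets. Then $Z_i'$ is an $F_\sigma$-set of dimension $\le0$, and $\dim(Z_i-Z_i')\le k_i-1$ by (D3). By (D2) and (D5), there is a $G_\delta$-set $G_r\supseteq\bigcup_iZ'_i$ of dimension $\le0$.

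Now $Z_i-G_r$ is an $F_\sigma$-set of dimension $\le k_i-1$. To obtain $G_1,\dots,G_{r-1}$, apply the induction hypothesis to the sets $Z_i$ with the bounds $k_i$, together with the nonempty sets $Z_i-G_r$ with the bounds $k_i-1$.
\end{proof}

A \emph{labelling} of a set $Y\sbq X$ is a map $f$ from $Y$ to types. Put
\[
[B]_f:=\{y\in Y\mid B\in f(y)\}.
\]

\begin{lem}[Colouring lemma]\label{L:col}
Let $Y$ be closed, $\dim Y\le k$, and let $T(u)$ be $k$-large. For the internal demands $B$ of $u$, let $Z_B\sbq Y$ be pairwise disjoint $F_\sigma$-sets with $\dim Z_B<u(B)$. Then there is a labelling $h:Y\to T(u)$ such that $Z_B\sbq[B]_h$ for all internal $B$, and $\dim[B]_h<u(B)$ for all $B\in\Phi$.
\end{lem}
\begin{proof}
Apply Lemma \ref{L:gp} to $Y$ and the sets $Z_B$, with $r=\sum_{B\in\Phi}u(B)$. Distribute $G_1,\dots,G_r$ among the formulas, giving $u(B)$ of them to $B$. Let $N_B$ be the union of the sets given to $B$. By (D3), $\dim N_B<u(B)$.

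For $y\in Y$ put $\Gamma(y):=\{E\in\Phi\mid y\notin N_E\}$. The sum $\sum_{E\in\Gamma(y)}u(E)$ does not exceed the number of $j$ with $y\notin G_j$. So it is at most $k$, and at most $u(B)-1$ if $y\in Z_B$. By largeness we can choose a type $h(y)\in T(u)$ disjoint from $\Gamma(y)$, with $h(y)\in T(u,B)$ if $y\in Z_B$. Then $[B]_h\sbq N_B$ for all $B$.
\end{proof}

\begin{lem}\label{L:sat}
Let $F$ be closed, $O$ open, $F\sbq\BC O-O$, $\varepsilon>0$, and let $J$ be a finite set. There is a family of nonempty open sets of diameter $<\varepsilon$, with closures in $O$, which is discrete in $X-F$ and is divided into subfamilies indexed by $J$, each of them dense at every point of $F$. For $F=\emp$ the family is empty.
\end{lem}
\begin{proof}
Let $N_i$ be a maximal subset of $F$ with all distances $\ge2^{-i}$. At stage $i=1,2,\dots$ choose, for $z\in N_i$ and $j\in J$, distinct new points $a(i,z,j)\in O$ at distance $<2^{-i-2}$ from $z$. This is possible, since the points chosen earlier form a closed discrete set, which is nowhere dense.

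The set of all chosen points has no limit points outside $F$. By collectionwise normality of $X-F$, these points have open neighbourhoods forming a family discrete in $X-F$. Shrink the neighbourhood of $a(i,z,j)$ so that its closure lies in $O$ and its diameter is less than $\min(\varepsilon,2^{-i})$, and put it in the $j$-th subfamily. Every point of $F$ is within $2^{-i}$ of $N_i$, which gives density.
\end{proof}

The next lemma descends from the dissection lemmas of \cite{MT,KS,GH}. The additional requirement is control over the dimension of the closed remainder $K$ and of its parts.

\begin{lem}[Dissection lemma]\label{L:dis}
Let $0\le k\le n-1$, let $F$ be closed, $\dim F\le k$, and let $U\supseteq F$ be open. Let $I,J$ be disjoint finite sets, and $0\le k_i\le k$ for $i\in I$. Then there are
\begin{enumerate}
\item a closed set $K\supseteq F$ with $\dim K\le k$;
\item pairwise disjoint $F_\sigma$-sets $Z_i\sbq K$, $i\in I$, with $\dim Z_i\le k_i$ and $K\sbq\Bd_{k_i}Z_i$;
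\item a family $\cV=\bigsqcup_{j\in J}\cV_j$ of nonempty open subsets of $X-K$, called \emph{pockets}, which is discrete in $X-K$ and such that each $\cV_j$ is dense at every point of $K$.
\end{enumerate}
The closure of $K\cup\bigcup\cV$ is contained in $U$. If $k=n-1$, then $\partial V\sbq K$ for all $V\in\cV$.
\end{lem}
\begin{proof}
Take a base of nonempty sets that is a countable union of discrete families. Inside each of its members select a point, a closed set of dimension $k_i$ for each $i\in I$, and the closure of a nonempty regular open set $V$ with $\dim\partial V\le n-1$. Form the union of $F$, the selected points, the selected sets of dimensions $k_i$ and, if $k=n-1$, the boundaries of the selected sets $V$. This union is dense, and it has dimension $\le k$ by (D2). By (D5) it lies in a set $G=\bigcap_{s\ge0}D_s$ of dimension $\le k$, where all $D_s$ are open and dense.

We build a tree. Every node $\nu$ carries open sets $O_\nu,V_\nu$ and a closed set $F_\nu$, with $F_\nu\cup\BC V_\nu\sbq O_\nu$. At the root, which has level 0, put $O_\nu=U$, $V_\nu=\emp$, $F_\nu=F$. For a node $\nu$ of level $s$, apply Lemma \ref{L:sat} to $F_\nu$, the open set
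\[
(O_\nu\cap D_s)-(F_\nu\cup\BC V_\nu),
\]
$\varepsilon=2^{-s}$ and the index set $I\cup J$. The resulting sets are the sets $O_\mu$ for the children $\mu$ of $\nu$, and the index of the subfamily is the \emph{kind} of $\mu$.
\begin{itemize}
\item If $\mu$ has kind $i\in I$, then $V_\mu=\emp$, and $F_\mu$ is a selected closed set of dimension $k_i$ in $O_\mu$.
\item If $\mu$ has kind $j\in J$, then $V_\mu$ is a selected regular open set with closure in $O_\mu$. We put $F_\mu=\partial V_\mu$ if $k=n-1$, and $F_\mu=\emp$ otherwise.
\end{itemize}
Lemma \ref{L:sat} is applicable at every node. Indeed, $F_\nu$ is nowhere dense, $D_s$ is dense, and the boundary of a regular open set $V$ lies in the closure of $X-\BC V$.

Incomparable nodes have disjoint sets $O_\nu$. Let $L$ be the set of points that belong to some $O_\nu$ at every level. Put
\[
K:=L\cup\bigcup_\nu F_\nu,\qquad Z_i:=\bigcup\{F_\nu\mid\nu\text{ has kind }i\},\qquad
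\cV_j:=\{V_\nu\mid\nu\text{ has kind }j\}.
\]
Then $K\sbq G$, so $\dim K\le k$. The claim about $\partial V$ is clear.

In the next formulas $\mu$ ranges over the children of $\nu$:
\[
H_\nu:=F_\nu\cup\BC V_\nu\cup\bigcup_\mu\BC O_\mu,\qquad
O'_\nu:=O_\nu-\Bigl(F_\nu\cup\bigcup_\mu H_\mu\Bigr).
\]
The sets $O_\mu$ form a family discrete in $X-F_\nu$. Hence $H_\nu$ is a closed set contained in $O_\nu$, and $O'_\nu$ is open. The set $H=H_{\mathrm{root}}\sbq U$ contains $K$ and all pockets. The set $O'_\nu$ misses $K$, contains $V_\nu$, and meets no other pocket. Every point of $H-K$ lies in $O'_\nu$ for the deepest $\nu$ such that $O_\nu$ contains it. Therefore $K$ is closed, the pockets miss $K$, and $\cV$ is discrete in $X-K$.

Every punctured neighbourhood of a point $x\in K$ contains sets $O_\mu$ of all kinds. For $x\in F_\nu$ this holds by construction. For $x\in L$ the neighbourhood contains $O_\nu-\{x\}$ for some $\nu$ such that $x$ lies in the open set of a child of $\nu$. Then $F_\nu$ is nonempty and does not contain $x$, so the previous case applies to any point of $F_\nu$. Thus each $\cV_j$ is dense at $x$, and $x\in\Bd_{k_i}Z_i$.

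Finally, the sets $F_\nu$ are pairwise disjoint. The union of those of level $\le s$ is closed, since it is obtained from $K$ by removing all $O_\mu$ of level $s+1$. Intersecting it with the union of the sets $O_\nu$ of kind $i$ and level $s$, we obtain the part of $Z_i$ of level $s$. So this part is an $F_\sigma$-set, locally of dimension $\le k_i$. By (D2), $Z_i$ is an $F_\sigma$-set of dimension $\le k_i$.
\end{proof}

\section{The logic of $\BR^n$, $n\ge2$}\label{S:main}

Now we realize certificates in $X$. Changing the sea inside nested boundaries is an analogue of the construction with concentric spheres in \cite[Section 11]{KS}.

\begin{defi}
A labelling $f$ defined on a punctured neighbourhood of $x$ \emph{has profile $u$ at} $x$ if for all $B\in\Phi$ and $k\ge0$
\[
x\in\Bd_k[B]_f\iff k<u(B).
\]
A labelling $f$ of an open set is \emph{correct} if it has profile $u_{f(x)}$ at every point $x$ of this set. A \emph{$u$-labelling} is a correct labelling all of whose values are $\prec u$.
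\end{defi}

Correctness is a local property, and a $w$-labelling is a $u$-labelling whenever $w\le u$.

\begin{lem}\label{L:up}
If $f$ is a $u$-labelling, then $\dim[B]_f<u(B)$ for all $B\in\Phi$.
\end{lem}
\begin{proof}
If $u(B)=0$, then $[B]_f=\emp$. Otherwise every $y\in[B]_f$ has a punctured neighbourhood meeting $[B]_f$ in dimension $<u_{f(y)}(B)\le u(B)$. Since $u(B)\ge1$, adding the point $y$ keeps the dimension below $u(B)$. Now apply (D2).
\end{proof}

\begin{lem}\label{L:sea}
For every sea $\sigma$ there is a correct labelling $g_\sigma:X\to T(\sigma)$.
\end{lem}
\begin{proof}
Let $\bigcup_s\mathcal B_s$ be a base of nonempty sets, with discrete families $\mathcal B_s$. Arrange the pairs $(s,B)$, where $B$ is an internal demand, in a sequence. At the step $(s,B)$ choose in every member of $\mathcal B_s$ a closed set of dimension $\sigma(B)-1$ missing all sets chosen at earlier steps. This is possible, since their union is closed and has dimension $<n$.

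Let $Z_B$ be the union of the sets chosen for $B$. These are disjoint $F_\sigma$-sets, and $Z_B$ has dimension $\sigma(B)-1$ in every nonempty open set. Apply the Colouring lemma with $Y=X$, $k=n$. It gives all upper bounds, and the lower bounds for internal demands. For the other demands $\sigma(B)=n+1$ and $[B]_{g_\sigma}=X$.
\end{proof}

Fix the labellings $g_\sigma$. A labelling of $X$ is \emph{$\sigma$-supported in} an open set $U$ if it equals $g_\sigma$ outside a closed set contained in $U$.

\begin{lem}\label{L:glue}
Let $f$ be a correct labelling of an open set $O$. Let $\cV$ be a family of open subsets of $O$, discrete in $O$, on which $f=g_\sigma$. For $V\in\cV$ let $f_V$ be a correct labelling of $X$ that is $\sigma$-supported in $V$. Then replacing $f$ by $f_V$ on every $V$ gives a correct labelling of $O$.
\end{lem}
\begin{proof}
Let $f_V=g_\sigma$ outside the closed set $H_V\sbq V$. The new labelling equals $f_V$ on $V$ and $f$ on $O-\bigcup_VH_V$. These sets form an open cover of $O$.
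\end{proof}

We call this operation \emph{inserting} the labellings $f_V$.

\begin{propo}\label{P:real}
Let $u$ be a profile, $U$ an open set, and $x\in U$.
\begin{description}
\item[(a)] If $\sigma,\tau$ are $u$-linked seas, there is a $u$-labelling of $X$ that is $\sigma$-supported in $U$ and equals $g_\tau$ on a neighbourhood of $x$.
\item[(b)] If $(u,\sigma)$ is good and $t$ is a type with $u_t=u$, there is a correct labelling $f$ of $X$, $\sigma$-supported in $U$, such that $f(x)=t$ and $f(y)\prec u$ for all $y\ne x$.
\end{description}
\end{propo}
\begin{proof}
By induction on $u$, for all $U$ and $x$. We say that $f$ \emph{meets} a demand $B$ \emph{in} $V$ if $\dim([B]_f\cap V)\ge u(B)-1$. In the applications of the Dissection lemma, $I$ is the set of internal demands of $u$, with $k_B=u(B)-1$, and $J$ is the set of the other demands.

\medskip\noindent
\textbf{Step 1.} \emph{If $B$ is supplied at $\rho$ and $V$ is open and nonempty, then some $u$-labelling of $X$ is $\rho$-supported in $V$ and meets $B$ in $V$.}

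If $\rho(B)=u(B)$, take $g_\rho$. Otherwise let $t'\prec u$ be the type from Definition \ref{D:good}(1). Apply (b) for the smaller profile $u_{t'}$ at a point $y\in V$. We obtain a $u$-labelling with the value $t'$ at $y$. If $u_{t'}(B)=u(B)$, it meets $B$ by correctness at $y$. If $B\in t'$ and $u(B)=1$, the point $y$ itself suffices.

\medskip\noindent
\textbf{Step 2.} \emph{Let $K$, $Z_B$, $\cV_B$ be given by the Dissection lemma for some $k$ such that $T(u)$ is $k$-large. Let $f$ be a $u$-labelling of $X-K$ that meets every $B\in J$ in every $V\in\cV_B$. Then $f$ extends to a $u$-labelling of $X$ having profile $u$ at all points of $K$.}

Label $K$ by the Colouring lemma. For every $B$, the part of $[B]_f$ in $K$ has dimension $<u(B)$. So does the part outside $K$, by Lemma \ref{L:up}. Since $K$ is closed, $\dim[B]_f<u(B)$. Conversely, $K\sbq\Bd_{u(B)-1}[B]_f$ for every demand $B$. For $B\in I$ this follows from $Z_B\sbq[B]_f$, and for $B\in J$ from the density of $\cV_B$. So the profile on $K$ is $u$, which agrees with the labels from $T(u)$.

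\medskip\noindent
\textbf{Step 3.} \emph{Statement (a) holds if $u$ is a wall.}

Choose an open set $O\ni x$ with $\BC O\sbq U$ and $\dim\partial O\le n-1$. Apply the Dissection lemma to $F=\partial O$, the open set $U-\{x\}$ and $k=n-1$. The boundaries of the pockets lie in $K$, and $\cV$ is discrete in $X-K$. So $X-K$ is partitioned into open sets: the pockets, the remaining part of $O$, and the remaining part of $X-\BC O$.

On the last two sets use $g_\tau$ and $g_\sigma$ respectively. Every $B\in J$ is supplied at some sea, so on each pocket $V\in\cV_B$ we can use the restriction of a labelling from Step 1. Then apply Step 2. The point $x$ lies in the remaining part of $O$, and the result equals $g_\sigma$ outside the closure of $O\cup K\cup\bigcup\cV$, which is contained in $U$.

\medskip\noindent
\textbf{Step 4.} \emph{Proof of (a).}

There are seas $\sigma=\sigma_0,\dots,\sigma_r=\tau$ and walls $w_i\le u$ with $\sigma_{i-1},\sigma_i\le w_i$. Statement (a) holds for every $w_i$, by Step 3 or by the induction hypothesis. Start with $g_\sigma$. If the current labelling equals $g_{\sigma_{i-1}}$ on an open set $V$ with $x\in V\sbq U$, insert a $w_i$-labelling that is $\sigma_{i-1}$-supported in $V$ and equals $g_{\sigma_i}$ near $x$. After $r$ insertions we are done.

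\medskip\noindent
\textbf{Step 5.} \emph{Proof of (b).}

Every $B\in J$ is supplied at a sea $\rho$ that is $u$-linked to $\sigma$. Given a nonempty open set $V$, pass from $\sigma$ to $\rho$ inside $V$ by (a), and then insert a labelling from Step 1. This gives a $u$-labelling $f_{B,V}$ that is $\sigma$-supported in $V$ and meets $B$ in $V$.

If $I\ne\emp$, put $k:=\max_{B\in I}k_B$. Then $k\le n-1$ and $T(u)$ is $k$-large. Apply the Dissection lemma to $\{x\}$, $U$ and $k$. Insert the labellings $f_{B,V}$, for $V\in\cV_B$, into the restriction of $g_\sigma$ to $X-K$, and apply Step 2.

If $I=\emp$, take families $\cV_B$ from Lemma \ref{L:sat} for $F=\{x\}$, $O=U-\{x\}$, and insert the labellings $f_{B,V}$ into the restriction of $g_\sigma$ to $X-\{x\}$. The profile at $x$ is $u$, by Lemma \ref{L:up} and the density of the families $\cV_B$.

In both cases we have a $u$-labelling of $X-\{x\}$ with profile $u$ at $x$, equal to $g_\sigma$ outside a closed set contained in $U$. It remains to give $x$ the label $t$.
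\end{proof}

\begin{propo}\label{P:sat}
If $A$ has a certificate, then $A$ is satisfiable in $X$.
\end{propo}
\begin{proof}
Choose points $x_1,\dots,x_m$ with disjoint open neighbourhoods $U_i$, and start with $g_{\sigma_1}$. Inside each $U_i$ pass to the sea $\sigma_i$ near $x_i$, using Proposition \ref{P:real}(a) for $u_{\max}$. Then insert a labelling with the value $t_i$ at $x_i$, using (b).

We obtain a correct labelling $f$ of $X$ with $f(x_i)=t_i$. The labels of all other points contain only formulas $B$ with $c(B)=2$. Hence $\min(2,|[B]_f|)=c(B)$ for all $B\in\Phi$. Give each variable $p\in\Phi$ the value $[p]_f$. By induction, every $B\in\Phi$ is true exactly on $[B]_f$. The case of $\Di_k$ follows from correctness, and the case of $\DE$ from the above equality and the definition of a type. Finally, $[A]_f\ne\emp$, since $c(A)\ge1$.
\end{proof}

\begin{theorem}\label{T:main}
Let $n\ge2$.
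\begin{enumerate}
\item Every $\Dim_n$-consistent formula is satisfiable in every metrizable space of pure dimension $n$.
\item $\Dim_n$ is the logic of $\BR^n$, and of every connected $n$-manifold without boundary.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) follows from Propositions \ref{P:cert} and \ref{P:sat}, and (2) follows from (1) and Proposition \ref{P:sound}.
\end{proof}

Thus $\BR^n$ has the greatest logic among the metrizable spaces of pure dimension $n$. No separability, completeness or connectedness of these spaces is assumed.

\section{$\Dim$ as the logic of all metrizable spaces}\label{S:all}

For arbitrary spaces there is no need for walls. We repeat the construction with a single artificial sea and then delete this sea.

\begin{theorem}\label{T:all}
A formula belongs to $\Dim$ iff it is valid in all metrizable spaces iff it is valid in all subspaces of Euclidean spaces.
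\end{theorem}
\begin{proof}
By Proposition \ref{P:sound} it suffices to satisfy a $\Dim$-consistent formula $A$ in a subspace of a Euclidean space. Choose $n\ge2$ with $A\in\cL_{n-1}$.

We change the definitions of section \ref{S:cert} by declaring the zero profile $0$ to be the only sea. So $(u,0)$ is good iff every demand of $u$ is internal or supplied at $0$. Define $W$ and $c$ as in section \ref{S:can}, for the logic $\Dim$, and put
\[
u_x(B):=|\{k\le n-1\mid\Di_kB\in x\}|.
\]
Lemma \ref{L:prec} holds, and Lemma \ref{L:large} holds for $k\le n-1$, since their proofs use only the axioms of $\Dim$. We have $u_x(B)\le n$. Therefore the proof of Proposition \ref{P:good}(1), with $\sigma=0$ and without the case $k=n$, shows by induction that all pairs $(u_x,0)$ are good. Marking members of $W^+$ as before, we get a certificate in the modified sense.

Now allow an additional label $*$, which contains no formulas, has profile $0$, and satisfies $*\prec u$ for all $u$. It is not included in the sets $T(u)$. The constant labelling $g_0=*$ is correct. With this $g_0$, Proposition \ref{P:real}(a) is trivial, and Steps 1, 2, 5 prove (b). As in Proposition \ref{P:sat}, we obtain a correct labelling $f$ of $\BR^n$ with $\min(2,|[B]_f|)=c(B)$.

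Let $Y$ be the subspace of points whose label is not $*$. All sets $[B]_f$ lie in $Y$, and for $Z\sbq Y$ the operation $\Bd_k$ of $Y$ gives $Y\cap\Bd_kZ$. So the same induction shows that $B$ is true in $Y$ exactly on $[B]_f$.
\end{proof}

\section{Adding Hausdorff measures}\label{S:H}

In $\BR^n$ there is a second classical way to measure the size of a set. Let $\cH^s$ be the $s$-dimensional Hausdorff outer measure and $\dim_H$ the Hausdorff dimension. Put
\[
\Bh_sY:=\{x\mid\cH^s(Y\cap U)>0\text{ for every neighbourhood $U$ of }x\}.
\]
We add to $\cL_n$ the modalities $\Hd_s$, interpreted by $\Bh_s$, for all rational $s$ with $0<s\le n$. In particular, $\Hd_n$ refers to Lebesgue outer measure.

\begin{defi}
$\Dim^H_n$ extends $\Dim_n$ by the axioms $Mon$, $Der$, $Cl$, $Sum$ with $\Hd_s$ in place of $\Di_k$, and by
\[
\Hd_s(p\vee q)\to\Hd_sp\vee\Hd_sq,\qquad \Hd_sp\to\Hd_rp\quad(r<s),
\]
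\[
Sz:\quad\Di_kp\to\Hd_kp\qquad(1\le k\le n).
\]
\end{defi}

The axiom $Sz$ expresses Szpilrajn's theorem: $\cH^k(Y)=0$ implies $\dim Y<k$ \cite[Chapter VII]{HW}. We also need Besicovitch's theorem: a compact subset of $\BR^n$ of positive $\cH^s$-measure has a compact subset of positive finite $\cH^s$-measure \cite[Chapter 8]{Mat}.

\begin{theorem}\label{T:H}
For $n\ge2$, the logic of $\BR^n$ in the extended language is $\Dim_n^H$.
\end{theorem}
\begin{proof}
By the Lindel\"of property, $Y-\Bh_sY$ is $\cH^s$-null, which gives $Sum$ for $\Hd_s$. Validity of the other new axioms is immediate. For completeness we describe all the changes in sections \ref{S:cert}--\ref{S:main}.

\medskip\noindent
\textbf{Certificates.} Let $\Theta$ consist of $1,\dots,n$ and the exponents $s$ occurring in $A$. A profile $u$ now has a second component $\hat u:\Phi\to\Theta\cup\{0\}$, and profiles are compared in both components. For $\Hd_sB\in\Phi$, a type $t$ contains $\Hd_sB$ iff $s\le\hat u_t(B)$. The \emph{weight} of $t\in T(u)$ is $\min\{\hat u(B)\mid B\in t\}$. A set $S\sbq T(u)$ is now called $k$-large if, whenever $j=\sum_{B\in\Gamma}u(B)\le k$, some $t\in S$ is disjoint from $\Gamma$ and has weight $\ge k-j$.

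Besides the old demands, $u$ has a \emph{measure demand} $(B,s)$ whenever $s=\hat u(B)>0$. It is internal if $T(u,B)$ contains a type of weight $\ge s$. It is supplied at a sea $\sigma\le u$ if $\hat\sigma(B)=s$, or if there is $t\prec u$ with $u_t\ne u$, $\hat u_t(B)=s$ and $(u_t,\sigma)$ good. All measure demands of a sea must be internal. Walls, links, good pairs and certificates are defined as before, with both sorts of demands.

\medskip\noindent
\textbf{The canonical model.} Let $\hat u_x(B)$ be the greatest $s\in\Theta$ with $\Hd_sB\in x$, or 0 if there is none. Lemma \ref{L:prec} holds by $Cl$. Additivity, $Mon$ and $Der$ give, for $s\in\Theta$:
\begin{quote}
$(*)$ if $\Hd_sE\in x$, then some $y\in R(x)$ contains $E$ and contains no $B\in\Phi$ with $\hat u_x(B)<s$.
\end{quote}
In Lemma \ref{L:large} the case $j=k$ is unchanged. If $j<k$, Lemma \ref{L:syn}(2) and $Sz$ give $\Hd_{k-j}(E\wedge\bigwedge_{B\in\Gamma}\neg B)\in x$, and $(*)$ provides a type of the required weight.

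Given a measure demand $(B,s)$ of $u_x$, use $Sum$ and apply $(*)$ to $E=B\wedge\Hd_sB$. If the resulting point $y$ has profile $u_x$, the demand is internal. This always happens for calm $x$. Otherwise $t_y$ and the induction hypothesis show that the demand is supplied at any member of $S(y)$. So Lemma \ref{L:calm} and Proposition \ref{P:good}(1) remain true. The formulas $\chi_\sigma$ now describe both components of $\sigma$, and the rest of section \ref{S:can} is unchanged.

\medskip\noindent
\textbf{Colouring.} We replace Lemma \ref{L:gp} by a coordinate construction in the style of N\"obeling spaces. Fix pairwise disjoint countable dense sets $Q_j\sbq\BR$, $1\le j\le(n+1)|\Phi|$, with union $Q$. Let $e(y)$ be the number of coordinates of $y\in\BR^n$ that lie in $Q$. The sets $G_j:=(\BR-Q_j)^n$ are zero-dimensional, and $y$ lies outside at most $e(y)$ of them. Call a set $Y$ \emph{$l$-tame} if $e\le l$ on $Y$ and
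\[
\dim_H\{y\in Y\mid e(y)\ge i\}\le l-i\qquad(i=0,\dots,l).
\]
This property is preserved by subsets, by countable unions, and by increasing $l$.

Let $T(u)$ be $k$-large, and let a set $Y$ be partitioned into the following pieces:
\begin{itemize}
\item a $(u(B)-1)$-tame set $Z_B$ for every old internal demand $B$;
\item a set $Z_{B,s}\sbq(\BR-Q)^n$ with $\dim_HZ_{B,s}\le s$ for every internal measure demand $(B,s)$;
\item a $k$-tame remainder.
\end{itemize}
We claim that there is $h:Y\to T(u)$ such that $Z_B$ and $Z_{B,s}$ lie in $[B]_h$, and
\[
\dim[B]_h<u(B),\qquad\dim_H[B]_h\le\hat u(B)\qquad\text{for all }B\in\Phi.
\]
Define $N_B$ and $\Gamma(y)$ from the sets $G_j$ as in Lemma \ref{L:col}. On $Z_{B,s}$ use a constant type $t\in T(u,B)$ of weight $\ge s$. For every $E\in t$ we have $u(E)\ge1$ and $\hat u(E)\ge s$, so $Z_{B,s}\sbq N_E$ and $\dim_HZ_{B,s}\le\hat u(E)$.

Each of the other pieces is $l$-tame and has to be labelled from an $l$-large set, for the appropriate $l$. On it $\sum_{E\in\Gamma(y)}u(E)\le e(y)\le l$, so we can choose $h(y)$ disjoint from $\Gamma(y)$ and of weight $\ge l-e(y)$. If $E\in h(y)$, then $y\in N_E$ and $e(y)\ge l-\hat u(E)$. By tameness, the points of the piece satisfying this inequality form a set of Hausdorff dimension $\le\hat u(E)$. This proves the claim.

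\medskip\noindent
\textbf{Dissection.} The space $\BR^n$ is $n$-tame. An $l$-dimensional cube parallel to the coordinate axes is $l$-tame if its $n-l$ constant coordinates are outside $Q$. Hence every point has arbitrarily small open cubical neighbourhoods with $(n-1)$-tame boundaries. By Besicovitch's theorem, for $0<s\le n$ every nonempty open set contains a compact subset of $(\BR-Q)^n$ of positive finite $\cH^s$-measure. Such a set is nowhere dense and has Hausdorff dimension $s$. Finally, intersecting $(\BR-Q)^n$ with a dense $G_\delta$-set of Hausdorff dimension 0, we get a dense $0$-tame $G_\delta$-set $G$.

Build the tree of Lemma \ref{L:dis} with this $G$, for a closed $k$-tame set $F$. For old internal demands take tame cubes as the sets $F_\mu$, and for internal measure demands take the compact sets just described. As pockets take open cubes with tame boundaries. The tree is countable and $L\sbq G$, so $K$ has a partition to which the claim applies. This replaces the bound on $\dim K$. The arguments about closedness, discreteness and density are unchanged. In Lemma \ref{L:sea} use the same cubes and compact sets, choosing them one at a time in the members of a countable base.

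\medskip\noindent
\textbf{Realization.} For $f$ to have profile $u$ at $x$ we also require that $x\in\Bh_s[B]_f$ iff $s\le\hat u(B)$, for all $s\in\Theta$. By the Lindel\"of property, Lemma \ref{L:up} gains the conclusion that $\cH^s([B]_f)=0$ for $s\in\Theta$, $s>\hat u(B)$. The claim gives the same conclusion for the labellings $h$, so the upper bounds in Lemma \ref{L:sea} and in Step 2 hold. A labelling meets $(B,s)$ in $V$ if $\cH^s([B]_f\cap V)>0$. The lower bounds then follow, as before, from the density of the chosen compact sets and of the pockets.

In Step 3 we take for $O$ a cube with tame boundary. Statement (b) is proved and used only for points $x$ with $e(x)=0$, which form a dense set. In Step 5, $k$ is the maximum over the old internal demands. If all internal demands are measure demands and there is at least one, we take $k=0$; then $T(u)$ is nonempty and hence $0$-large. With these changes the proofs of Propositions \ref{P:real} and \ref{P:sat} satisfy $A$ in $\BR^n$.
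\end{proof}

\section{Complexity}

In this section $n$ and the indices of the modalities $\Di_k$ are written in unary.

\begin{theorem}\label{T:PS}
The logics $\Dim$, $\Dim_n$ and $\Dim_n^H$, $n\ge2$, are PSPACE-complete. The upper bound is uniform in $n$. The derivational logic and the dd-logic of $\BR^n$, $n\ge2$, are also PSPACE-complete.
\end{theorem}
\begin{proof}
By Propositions \ref{P:sound}, \ref{P:cert} and \ref{P:sat}, $A$ is satisfiable in $\BR^n$ iff it has a certificate. Profiles, types and certificates have polynomial size. So we can search through all candidates, and can test largeness and the property of being a sea by exhaustive search, in polynomial space.

To test whether $(u,\sigma)$ is good, follow Definition \ref{D:good}. Being $u$-linked is reachability in a graph whose vertices have polynomial size, so it is decided by Savitch's procedure. Thus the test needs polynomial space, apart from recursive calls for pairs $(w,\tau)$ with $w<u$. A strictly decreasing sequence of profiles has at most $(n+1)|\Phi|+1$ members, so the total space is polynomial.

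The same procedure works for the certificates of sections \ref{S:all} and \ref{S:H}. In the latter case the recursion depth increases by at most $|\Theta||\Phi|$. The derivational logic and the dd-logic of $\BR^n$ are fragments of $\Dim_n$ by Theorem \ref{T:main}.

By \cite{MT}, interpreting the box as $\oB$ embeds $\mathbf{S4}$ in all these logics. To keep the translation polynomial, name each subformula by a new variable and assume the defining equivalences under one outer $\oB$. Since $\mathbf{S4}$ is PSPACE-hard \cite{Lad}, the lower bound follows.
\end{proof}

\begin{coro}
Consider terms built from set variables by Boolean operations, closure and derivative. Consider Boolean combinations of the conditions $Y=Z$, $\dim Y\le k$, $\cH^s(Y)=0$ and `$Y$ is a singleton', where $Y,Z$ are terms and $s\in(0,n]$ is rational. It is decidable, given $n\ge2$ and such a statement, whether it holds for all subsets of $\BR^n$.
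\end{coro}
\begin{proof}
These conditions are expressed by the formulas $\neg\EX\neg(Y\leftrightarrow Z)$, $\neg\EX\Di_{k+1}Y$ (for $0\le k<n$), $\neg\EX\Hd_sY$ and $\EX(Y\wedge\neg\DE Y)$.
\end{proof}

\section{Concluding remarks}

\textbf{Expressive power.} By Theorem \ref{T:main} and \cite{KS}, the logics $\Dim_n$ are pairwise different conservative extensions of the common dd-logic of the spaces $\BR^n$, $n\ge2$. They have the same complexity as that logic. On connected manifolds without boundary of dimension at least 2, the new language detects the dimension and nothing else.

\smallskip
\textbf{Open questions.}

1. Our results do not include an axiomatization for the real line, where $Maz$ fails. What is the logic of $\BR$ with Hausdorff measures?

2. Menger and Urysohn also defined the dimension of a set \emph{at a point}, using the boundaries of small neighbourhoods. The points where this dimension is at least $k$ need not form a closed set, so the corresponding modality does not satisfy $Cl$. Is its logic over $\BR^n$ decidable?

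3. Which logics between the $\cL_n$-fragment of $\Dim$ and $\Dim_n$ are the logics of compact metric spaces of pure dimension $n$?

4. Does Theorem \ref{T:H} extend to packing and box dimensions? Box dimension does not satisfy the countable sum theorem, so Lemma \ref{L:up} would need a replacement.

\end{document}
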